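\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill$\square$\par\medskip}
\newcommand\odd{\ \mathrm{odd}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\let\phi=\varphi

\title{\bf Sharp and dilation-free comparison of the Nevanlinna counting
function with the Carleson function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{The Nevanlinna counting function and the
pull-back measure of an analytic self-map of the disk are known to control each
other after a dilation of the Carleson windows. We find the best constants in
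both directions, for every dilation and for windows of arbitrary shape. The
dilation cannot be dropped for square windows. For suitably narrowed windows we
prove an equivalence with no dilation, with absolute constants, at every
log-concave rate of decay.}
\medskip

\noindent{\bf Mathematics Subject Classification.} Primary: 30C80 --
Secondary: 30C85; 31A05; 47B33
\medskip

\noindent{\bf Key-words.} Best constant -- Carleson function -- harmonic
measure -- Nevanlinna counting function -- pull-back measure

\section{Introduction}

There are two classical ways to measure how an analytic map
$\phi\colon\D\to\D$ approaches the unit circle $\T$. One uses the distribution
$m_\phi$ of its boundary values, the other its counting function
$N_\phi(w)=\sum_{\phi(z)=w}\log(1/|z|)$. For $\xi\in\T$, put
\begin{gather*}
W(\xi,h,\delta)=\{z\in\overline\D\,;\ |z|\ge1-h,\ |\arg(z\bar\xi)|\le\delta\},
\qquad W(\xi,h)=W(\xi,h,h),\\
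S(\xi,h)=\{z\in\overline\D\,;\ |z-\xi|\le h\}.
\end{gather*}
The Carleson function and the maximal counting function of $\phi$ are
\[
\rho_\phi(h)=\sup_{\xi\in\T}m_\phi[W(\xi,h)],\qquad
\nu_\phi(h)=\sup_{|w|\ge1-h}N_\phi(w).
\]
Compactness of the composition operator $C_\phi$ on $H^2$ amounts to
$\rho_\phi(h)=o(h)$ by a theorem of MacCluer \cite{Mac}, and to
$\nu_\phi(h)=o(h)$ by a theorem of Shapiro \cite{Sha}.
\medskip

Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LLQR} explained this
coincidence. They proved that
$C^{-1}\rho_\phi(h/C)\le\nu_\phi(h)\le C\rho_\phi(Ch)$ for small $h$, and
that, for $h<(1-|\phi(0)|)/16$,
\begin{equation}\label{old}
\tfrac1{64}\,m_\phi[W(\xi,h/64)]\le\sup_{W(\xi,h)}N_\phi
\le196\,m_\phi[W(\xi,24h)].
\end{equation}
They added, without proof, that for the sets $S(\xi,h)$ any dilation $\alpha>1$
will do, with some constant $C_\alpha$. El-Fallah and Kellay \cite{EK} gave a
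simpler proof; as I recall their statement, it allows dilations close to $1$,
with constants of order $(\alpha-1)^{-2}$. Gao, Liang and Zhou \cite{GLZ}
expressed several integral means of $N_\phi$ exactly in terms of $m_\phi$, and
so obtained better constants than those of \cite{LLQR}.

The dilation matters, because $\rho_\phi$ and $\nu_\phi$ need not be doubling.
If $\rho_\phi(h)\approx\e^{-1/h}$, as happens for a map onto a cusp, then
\eqref{old} determines only the order of magnitude of $\log\nu_\phi$. Our first
result gives the exact cost of each dilation. For $\alpha>1$, let
\[
A(\alpha)=\frac{2\pi}{\alpha-\alpha^{-1}},\qquad
B(\alpha)=\frac8{\pi^2}\sum_{n\ge1\odd}\frac1{n(\alpha^n-\alpha^{-n})}.
\]

\begin{theorem}\label{main}
Let $\phi\colon\D\to\D$ be analytic and $\alpha>1$. If
$0<\alpha h<1-|\phi(0)|$, then
\begin{equation}\label{global}
\frac{2(\alpha-1)}5\,\rho_\phi(h/\alpha)\le\nu_\phi(h)
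\le\frac{4\pi}{\alpha-1}\,\rho_\phi(\alpha h).
\end{equation}
Locally, for every $\xi\in\T$,
\begin{equation}\label{local}
\frac1{B(\alpha)}\,m_\phi[S(\xi,h/\alpha)]\le\sup_{S(\xi,h)}N_\phi
\le A(\alpha)\,m_\phi[S(\xi,\alpha h)],
\end{equation}
the first inequality for $h\le|\xi-\phi(0)|$ and the second for
$\alpha h\le|\xi-\phi(0)|$.

For every $\alpha>1$, both constants in \eqref{local} are best possible, even
if $\phi(0)=0$ and $h$ is restricted to an arbitrarily small interval
$(0,h_0)$. Both constants in \eqref{global} are best possible up to an absolute
factor. For $\alpha=1$, neither half of \eqref{global} holds with any positive
finite constant, even one depending on $\phi$.
\end{theorem}

Since $W(\xi,t)\subseteq S(\xi,\sqrt2\,t)$ and
$S(\xi,t)\subseteq W(\xi,\pi t/2)$, the values $\alpha=28.8$ and $\alpha=10.8$
give \eqref{old} with $35$ in place of $1/64$ and $0.6$ in place of $196$.
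Theorems~\ref{upper} and~\ref{lower} give the best constants for windows of any
shape, the squares $W(\xi,h)$ included, in terms of conformal invariants. We do
not determine the best absolute factors in \eqref{global}.
\medskip

Our second result shows that the need for a dilation comes from the square
shape of the windows. Call \emph{gauge} a positive $C^1$ function $\psi$ on some
interval $(0,t_0]$ such that $\log\psi$ is concave and $\psi(t)/t$ is
non-decreasing. Examples are $t^p$ ($p\ge1$), $\exp(-t^{-p})$ ($p>0$) and
$\exp(-\e^{1/t})$. Put
\[
\delta_\psi(h)=\frac{\psi(h)}{\psi'(h)}\in(0,h],\qquad
\rho_\phi(h,\delta)=\sup_{\xi\in\T}m_\phi[W(\xi,h,\delta)].
\]

\begin{theorem}\label{gauge}
For every analytic map $\phi\colon\D\to\D$ and every gauge $\psi$,
\[
\frac1{28}\limsup_{h\to0}\frac{\rho_\phi(h,\delta_\psi(h))}{\psi(h)}
\le\limsup_{h\to0}\frac{\nu_\phi(h)}{\psi(h)}
\le51\limsup_{h\to0}\frac{\rho_\phi(h,\delta_\psi(h))}{\psi(h)}.
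\]
In particular,
\begin{equation}\label{chain}
\rho_\phi(h)=O(\psi(h))\ \Longrightarrow\ \nu_\phi(h)=O(\psi(h))
\ \Longrightarrow\ \rho_\phi(h)=O(h\psi'(h)).
\end{equation}
\end{theorem}

Thus a log-concave bound passes from $\rho_\phi$ to $\nu_\phi$ with no loss,
however fast it decays. This is more than optimizing $\alpha$ in
\eqref{global} gives, since that loses a factor $h\psi'(h)/\psi(h)$. In the
other direction the loss does occur: there are two maps with
$\nu_\phi(h)\approx\e^{-1/h}$, one with $\rho_\phi(h)\approx\e^{-1/h}$ and the
other with $\rho_\phi(h)\approx h^{-1}\e^{-1/h}$.

\section{Notation and preliminaries}

Let $m$ be normalized Lebesgue measure on $\T$, so that $m_\phi$ is the image
of $m$ under the boundary function $\phi^*$. Preimages are counted with
multiplicity, and $N_\phi=0$ outside $\phi(\D)\setminus\{\phi(0)\}$. By
convention $W(\xi,h)=\overline\D$ for $h\ge1$. We write $a=\phi(0)$. The Poisson
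kernel and the Green function of $\D$ are
\[
P(s,\zeta)=\frac{1-|s|^2}{|\zeta-s|^2},\qquad
g(s,z)=\frac12\log\Big(1+\frac{(1-|s|^2)(1-|z|^2)}{|s-z|^2}\Big).
\]
The Riesz measure of a subharmonic function $v$ is $\Delta v/2\pi$; it is
conformally invariant. See \cite{Ran} for the standard potential theory used
below.

We work with the potential
\[
u(w)=u_\phi(w)=\int\log|w-z|\,dm_\phi(z)-\log|w-a|,\qquad w\ne a .
\]
Its relation to $N_\phi$ is classical (see \cite{Rud,Sta}).

\begin{lemma}\label{pot}
The function $u$ is subharmonic on $\C\setminus\{a\}$, with Riesz measure
$m_\phi$, and vanishes outside $\D$. One has $0\le N_\phi\le u$, and
$N_\phi=u$ almost everywhere. Hence $\sup_Vu=\sup_VN_\phi$ for every open set
$V\not\ni a$.
\end{lemma}

\noindent{\bf Proof.} Subharmonicity is clear. For $|w|>1$, the function
$\log|w-\phi|$ is bounded and harmonic, so $u(w)=0$. For $|w|=1$, let
$r\downarrow1$ in $u(rw)=0$ and use monotone convergence. By Jensen's formula,
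$u(w)-N_\phi(w)$ is the mass of the singular measure of $\phi-w$. By Rudin's
extension of Frostman's theorem \cite{Rud}, this mass is zero for $w$ outside a
set of capacity zero. The last assertion follows from the sub-mean value
inequality. \qed

The next lemma is a local form of Stanton's formula \cite{Sta}.

\begin{lemma}\label{green}
Let $T$ be continuous on an open set $V\not\ni a$. Assume that $\Delta T$ is a
signed Radon measure and that $\overline\D\cap\operatorname{supp}T$ is a compact
subset of $V$. Then
\[
\int_VT\,dm_\phi=\frac1{2\pi}\int_Vu\,d(\Delta T).
\]
\end{lemma}

\noindent{\bf Proof.} Multiply $T$ by a function of $C_c^\infty(V)$ equal to
$1$ near $\overline\D\cap\operatorname{supp}T$. This changes nothing near
$V\cap\overline\D$, so we may assume that $T$ has compact support. For a radial
mollifier $j_\eps$, one has
$2\pi\int T*j_\eps\,dm_\phi=\int u*j_\eps\,d(\Delta T)$. As $\eps\to0$,
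$T*j_\eps\to T$ uniformly, and $u*j_\eps\to u$ pointwise and boundedly on
$\operatorname{supp}T$. \qed

Let $\Pi$ be either $\D$ or a tangent half-plane $\{\Re(\bar\xi z)<1\}$,
$\xi\in\T$. In both cases $u=0$ outside $\Pi$. A \emph{symmetric domain} is a
bounded Jordan domain $D$ invariant under reflection in $\partial\Pi$. The set
$W(\xi,h)$, $h<1$, has the form $\overline D\cap\overline\D$ with $\Pi=\D$. The
set $S(\xi,h)$ has this form with $\Pi$ a half-plane and $D$ a disk centered
at $\xi$.

Let $\kappa(z)=2i(1-z)/(1+z)$; it maps $\D$ onto the upper half-plane. For
$r<2$, the disk $U_r=\{|\kappa|<r\}$ is symmetric with respect to $\T$. Given
$\lambda>1$, one has, for all small $r$,
\begin{equation}\label{sandwich}
\overline{U_{r/\lambda}}\cap\overline\D\subseteq S(1,r)\subseteq U_{\lambda r}.
\end{equation}

Our examples come from two sources.
\smallskip

a) Let $\Omega\subseteq\D$ be a domain containing $0$, each of whose boundary
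points lies on a non-degenerate continuum in $\C\setminus\Omega$. Let
$\phi\colon\D\to\Omega$ be a universal covering map with $\phi(0)=0$. By
Myrberg's formula, $N_\phi$ is the Green function of $\Omega$ with pole at $0$,
extended by zero. It is continuous and subharmonic off $0$, so it equals
$u_\phi$ there.
\smallskip

b) Bishop \cite{Bis} proved that every rotation-invariant probability measure
$\mu$ on $\overline\D$ with $\int\log(1/|z|)\,d\mu<\infty$ is $m_\phi$ for some
$\phi$. Then $\phi(0)=0$, and
\begin{equation}\label{radial}
u_\phi(w)=\int\log^+\frac{|z|}{|w|}\,d\mu(z),\qquad
\rho_\phi(h)=\frac h\pi\,\mu(|z|\ge1-h).
\end{equation}

\section{The best upper bound for the counting function}

This section proves the right-hand inequalities of Theorem~\ref{main} and their
optimality. They rest on the following statement.

\begin{theorem}\label{upper}
Let $D$ be a symmetric domain with $\phi(0)\notin D$, and let $w\in D\cap\D$.
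Let $\omega$ be the harmonic measure at $w$ of $D\cap\partial\Pi$ in
$D\cap\Pi$. Then
\[
N_\phi(w)\le\pi\cot\Big(\frac{\pi\omega}2\Big)\,m_\phi(D).
\]
If $\Pi=\D$, the constant is best possible for every $D$ and every $w$, even
among univalent maps fixing $0$.
\end{theorem}

We begin with the model case. Let $\D^+=\D\cap\{\Im s>0\}$.

\begin{lemma}\label{half}
Let $v\ge0$ be subharmonic on $\D$ and zero on $\D\setminus\D^+$, with Riesz
measure $\tau$. Then
\[
v(s)\le\frac{2\pi\Im s}{1-|s|^2}\,\tau(\D),\qquad s\in\D^+.
\]
\end{lemma}

\noindent{\bf Proof.} Considering $v(r\,\cdot)$ and letting $r\uparrow1$, we
may assume that $v$ is subharmonic near $\overline\D$. Then
\begin{equation}\label{PJ}
v(s)=\frac1{2\pi}\int_0^\pi P(s,\e^{i\theta})v(\e^{i\theta})\,d\theta
-\int_\D g(s,z)\,d\tau(z),\qquad s\in\D.
\end{equation}

1) Take $s=x\in(-1,1)$, where $v(x)=0$, and integrate against $dx/(1-x^2)$.
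One has
\[
\int_{-1}^1\frac{P(x,\e^{i\theta})}{1-x^2}\,dx=\frac\pi{2\sin\theta},\qquad
\int_{-1}^1\frac{g(x,z)}{1-x^2}\,dx
\le\int_{-1}^1\frac{\log(1/|x|)}{1-x^2}\,dx=\frac{\pi^2}4 .
\]
To see the inequality, move $z$ to the imaginary axis by an automorphism of
$\D$ with real coefficients, which preserves $g$ and $dx/(1-x^2)$, and note that
$g(x,iy)\le g(x,0)$. There is equality for real $z$. Therefore
\begin{equation}\label{step1}
\int_0^\pi\frac{v(\e^{i\theta})}{\sin\theta}\,d\theta\le\pi^2\tau(\D).
\end{equation}
(For $N_\phi$ and circular windows, the identity behind \eqref{step1} is in
\cite[Section~5]{GLZ}.)

2) Let $s\in\D^+$, and subtract \eqref{PJ} at $\bar s$ from \eqref{PJ} at $s$.
We have $v(\bar s)=0$, and $g(s,z)\ge g(\bar s,z)$ on $\{\Im z\ge0\}$, which
carries $\tau$. Hence
\begin{equation}\label{step2}
v(s)\le\frac1{2\pi}\int_0^\pi K_s(\theta)\,
\frac{v(\e^{i\theta})}{\sin\theta}\,d\theta,
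\end{equation}
where
\begin{align*}
K_s(\theta)&=[P(s,\e^{i\theta})-P(\bar s,\e^{i\theta})]\sin\theta\\
&=\frac{4(1-|s|^2)\,\Im s\,\sin^2\theta}
{[(1+|s|^2)\cos\theta-2\Re s]^2+(1-|s|^2)^2\sin^2\theta}.
\end{align*}
The maximum of $K_s$ is $4\Im s/(1-|s|^2)$, attained at the point
$\theta_s\in(0,\pi)$ where $\cos\theta_s=2\Re s/(1+|s|^2)$. Now combine
\eqref{step1} and \eqref{step2}. \qed

\noindent{\bf Proof of Theorem~\ref{upper}.} By symmetry there is a conformal
map $f\colon\D\to D$ with $f(\D^+)=D\cap\Pi$. Write $w=f(s)$. Then
$\omega=1-\frac2\pi\arg\frac{1+s}{1-s}$, so
$\cot(\pi\omega/2)=2\Im s/(1-|s|^2)$. Lemma~\ref{half}, applied to
$v=u\circ f$, gives the inequality.

Now let $\Pi=\D$. Since $D$ is bounded and symmetric, $0\notin\overline D$. The
map $f$ extends to a homeomorphism of the closures. Let
$\Gamma=\partial D\cap\D$, and let $J$ be an open subarc of $\Gamma$ containing
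$f(\e^{i\theta_s})$. The domain $\D\setminus(\Gamma\setminus J)$ is simply
connected; let $\phi$ be a Riemann map onto it with $\phi(0)=0$.

The function $v=u_\phi\circ f$ is continuous on $\overline\D$, so \eqref{PJ}
holds. It is harmonic on $\D^+$, so $\tau$ is carried by $(-1,1)$. Thus
\eqref{step1} and \eqref{step2} are equalities. On $\T$, $v$ is positive on
$f^{-1}(J)$ and zero elsewhere. Hence $N_\phi(w)/m_\phi(D)$ tends to
$\frac\pi2K_s(\theta_s)=\pi\cot(\pi\omega/2)$ as $J$ shrinks to
$f(\e^{i\theta_s})$. \qed

\noindent{\bf Proof of the right-hand inequalities of Theorem~\ref{main}.}
Take $D=\{|z-\xi|<\alpha h\}$, with $\Pi$ the tangent half-plane and $f$
affine. For $w\in S(\xi,h)$ one has $|s|\le1/\alpha$, so
$2\pi\Im s/(1-|s|^2)\le A(\alpha)$. This is the right half of \eqref{local}.

For its optimality, take $\Pi=\D$, $D=U_{\lambda\alpha h}$ and $w=1-h$. For
small $h$, $D$ contains $S(1,\alpha h)$. Moreover
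$s=\kappa(w)/(\lambda\alpha h)\to i/(\lambda\alpha)$ as $h\to0$. By
Theorem~\ref{upper}, any admissible constant is at least $A(\lambda\alpha)$, for
every $\lambda>1$.

Finally, for $H<1$ the set $S(\xi,H)$ lies in $W(\xi,H,\pi H/2)$, which is
covered by two windows of size $H$. So
$\nu_\phi(h)\le2A(\alpha)\rho_\phi(\alpha h)$, and
$2A(\alpha)\le4\pi/(\alpha-1)$. \qed

\noindent{\bf Optimality in \eqref{global}.} We construct one map $\phi$ such
that, for every $\alpha>1$,
\begin{equation}\label{ex1}
\limsup_{h\to0}\frac{\nu_\phi(h)}{\rho_\phi(\alpha h)}
\ge\pi\tan\frac\pi{2\alpha}\ge\frac2{\alpha-1}.
\end{equation}
In particular $\limsup_{h\to0}\nu_\phi(h)/\rho_\phi(h)=\infty$.

Let $y_n=1/n!$, $r_n=\e^{-y_n}$ and $d_n=y_n-y_{n+1}$. Remove from $\D$ the
arcs $\{r_n\e^{i\theta};\ y_n/n\le|\theta|\le\pi\}$, $n\ge1$, and let $\phi$ be
a covering map of the remaining domain with $\phi(0)=0$. The function $u$ is
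harmonic on $r_n<|z|<r_{n+1}$, so $m_\phi$ does not charge this annulus. Hence
\[
\frac1{2\pi}\int_{|\theta|<y_n/n}u(r_n\e^{i\theta})\,d\theta
=\int\log^+\frac{|z|}{r_n}\,dm_\phi(z)\ge d_n\,m_\phi(|z|>r_n).
\]
Fix $0<t<1/\alpha$ and let $1-h_n=\exp(-y_{n+1}-td_n)$. Poisson's formula for
$u(\e^{-y+i\theta})$ in the strip $y_{n+1}<y<y_n$ gives
\begin{align*}
N_\phi(1-h_n)&\ge\frac1{2d_n}\int_{|\theta|<y_n/n}
\frac{\sin\pi t}{\cosh(\pi\theta/d_n)+\cos\pi t}\,u(r_n\e^{i\theta})\,d\theta\\
&\ge(1-o(1))\,\pi\tan(\pi t/2)\,m_\phi(|z|>r_n).
\end{align*}
Since $h_n\sim t(1-r_n)$, we have $\rho_\phi(\alpha h_n)\le m_\phi(|z|>r_n)$ for
large $n$. Letting $t\uparrow1/\alpha$ yields \eqref{ex1}.

\section{The best upper bound for the pull-back measure}

We turn to the left-hand inequalities. Let $D_0$ and $D_1$ be symmetric
domains, for the same $\Pi$, with $\overline{D_0}\subset D_1$. Their
\emph{ratio} is the number $\alpha>1$ for which $D_1\setminus\overline{D_0}$ is
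conformally equivalent to $\{1<|s|<\alpha\}$.

\begin{theorem}\label{lower}
If $D_0,D_1$ have ratio $\alpha$ and $\phi(0)\notin D_1$, then
\[
m_\phi(\overline{D_0})\le B(\alpha)\sup_{D_1}N_\phi .
\]
If $\Pi=\D$ and $0<c<B(\alpha)$, there is a map $\phi$ fixing $0$ such that
$m_\phi(D_0)>c\sup_{\overline{D_1}}N_\phi$.
\end{theorem}

The nearly extremal maps are obtained by mixing many slit maps. The lemma that
allows this uses a known device from the theory of analytic disks, due to
Poletsky \cite{Pol} and to Bu and Schachermayer \cite{BS}; see also \cite{Sun}.

\begin{lemma}\label{mix}
Let $\phi_1,\dots,\phi_n$ be analytic self-maps of $\D$ fixing $0$, and let
$c_1,\dots,c_n$ be positive rationals with sum $1$. There are analytic self-maps
$\phi^{(k)}$ fixing $0$ such that, for every open set $O$ and every compact set
$K\not\ni0$,
\[
\liminf_km_{\phi^{(k)}}(O)\ge\sum_jc_jm_{\phi_j}(O),\qquad
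\limsup_k\,\sup_KN_{\phi^{(k)}}\le\sup_K\sum_jc_ju_{\phi_j}.
\]
\end{lemma}

\noindent{\bf Proof.} Split $\T$ into arcs $E_j$ with $m(E_j)=c_j$, and let
$p_j$ be the Fej\'er mean of order $k$ of $\mathbf 1_{E_j}$. These Laurent
polynomials are non-negative on $\T$ and have sum $1$. Let $q>k$ be a common
denominator of the $c_j$, and put
\[
\phi^{(k)}(z)=\sum_jp_j(z)\,\phi_j(z^q).
\]
This is a bounded analytic function that vanishes at $0$ and has boundary values
in $\overline\D$. So it maps $\D$ into $\D$. The $L^1$ distance from its
boundary function to $\sum_j\mathbf 1_{E_j}(\zeta)\phi_j^*(\zeta^q)$ is at most
$\sum_j\|p_j-\mathbf 1_{E_j}\|_1$, which tends to $0$. The latter function has
distribution $\mu=\sum_jc_jm_{\phi_j}$. Hence $m_{\phi^{(k)}}\to\mu$ weakly,
which gives the first claim.

If $w_k\to w$ in $K$, then, for every $M$,
\[
\limsup_k\int\log|w_k-z|\,dm_{\phi^{(k)}}(z)
\le\int\max(\log|w-z|,-M)\,d\mu(z),
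\]
and the same holds along subsequences. Letting $M\to\infty$ and using
Lemma~\ref{pot} gives the second claim. \qed

\noindent{\bf Proof of Theorem~\ref{lower}.} Let $L=\log\alpha$. By symmetry
there is a homeomorphism $F$ of $\{1\le|s|\le\alpha\}$ onto
$\overline{D_1}\setminus D_0$, conformal inside, under which $\{\Im s>0\}$
corresponds to $\Pi$. We use the coordinates $z=F(\e^{x+i\theta})$.
\smallskip

1) \emph{The inequality.} Fix $0<\ell<L$, $0<\eta<\pi/2$ and $\gamma\ge0$. (Only
$\gamma=0$ is needed here; $\gamma>0$ will serve in Section~6.) Let $T$ be the
bounded harmonic function on the rectangle
\[
R=\{0<x<\ell,\ -\eta<\theta<\pi+\eta\}
\]
with boundary values $1$ on $x=0$, $0$ on $x=\ell$, and $-\gamma$ on the other
two sides. Let $V$ be $D_1$ minus the compact set
$\{0\le x\le L,\ \pi+\eta\le\theta\le2\pi-\eta\}$. It contains
$D_1\cap\overline\Pi$. Extend $T$ to $V$ by $1$ on $\overline{D_0}$ and by $0$
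for $x\ge\ell$.

The function $T$ is continuous on $V$, and $-\gamma\le T\le1$. Off the curve
$x=\ell$ it is superharmonic, since it is harmonic except on $\partial D_0$,
where it attains its maximum. On that curve, $\Delta T$ is the measure
$q(\theta)\,d\theta$, where $q(\theta)=-\partial_xT(\ell-,\theta)$.
Lemma~\ref{green} and $u\ge0$ give
\begin{equation}\label{ring}
m_\phi(\overline{D_0})-\gamma\,m_\phi(D_1\setminus\overline{D_0})
\le\frac1{2\pi}\int_0^\pi u\big(F(\e^{\ell+i\theta})\big)\,q(\theta)\,d\theta .
\end{equation}
For $\gamma=0$ we have $q\ge0$ and, with $b=\pi/(\pi+2\eta)$,
\[
T=\frac4\pi\sum_{n\odd}\frac{\sinh nb(\ell-x)}{n\sinh nb\ell}\,
\sin nb(\theta+\eta),\qquad
\frac1{2\pi}\int_{-\eta}^{\pi+\eta}q\,d\theta=B(\e^{b\ell}).
\]
So $m_\phi(\overline{D_0})\le B(\e^{b\ell})\sup_{D_1}u$. Let $\eta\to0$ and
$\ell\to L$, and use Lemma~\ref{pot}.
\smallskip

2) \emph{Optimality.} Let $\Pi=\D$. Choose symmetric domains $D_0',D_1'$ with
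analytic boundaries such that $\overline{D_0'}\subset D_0$,
$\overline{D_1}\subset D_1'$, and their ratio $\alpha'=\e^{L'}$ satisfies
$B(\alpha')>c$. Level curves of symmetric Riemann maps onto $D_0$ and onto the
exterior of $D_1$ provide them, by continuity of the modulus of a ring
\cite[I.6]{LV}. Put
\[
Q=(D_1'\setminus\overline{D_0'})\cap\D,\qquad\Gamma=\partial D_1'\cap\D .
\]
Let $v$ be the harmonic measure of $\Gamma$ in $Q$, extended by zero to $D_1'$.
It is subharmonic; let $\tau$ be its Riesz measure. In the coordinates of the
new ring, one has on $Q$
\[
v=\frac4\pi\sum_{n\odd}\frac{\sinh nx}{n\sinh nL'}\,\sin n\theta .
\]
Therefore
\[
\tau(D_0)\ge\tau(\partial D_0'\cap\D)
=\frac1{2\pi}\int_0^\pi\partial_xv(0+,\theta)\,d\theta=B(\alpha').
\]

For an open subarc $J$ of $\Gamma$, let $\phi_J$ be a Riemann map, fixing $0$,
onto the simply connected domain
\begin{equation}\label{slit}
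\D\setminus\big(\overline{D_0'}\cup(\Gamma\setminus J)\big).
\end{equation}
The function $u_{\phi_J}$ is continuous on $\overline{D_1'}$, harmonic on $Q$
and positive on $J$. It vanishes on $\partial Q\setminus J$ and on
$D_1'\setminus Q$.

Identify $Q$ conformally with the unit disk, and cut the arc $\Gamma$ into $n$
equal arcs $J_1,\dots,J_n$. Choose $c_j>0$ so that $c_ju_{\phi_{J_j}}$ has mean
$1$ on $J_j$, and let $v_n=\sum_jc_ju_{\phi_{J_j}}$. By Poisson's formula,
$v_n\to v$ uniformly on compact subsets of
$\overline Q\setminus\overline\Gamma$, hence locally uniformly on $D_1'$. So the
Riesz measures converge vaguely on $D_1'$. As $v\le1$ and $\tau(D_0)>c$, we get,
for large $n$,
\[
\sum_jc_jm_{\phi_{J_j}}(D_0)>c\,\sup_{\overline{D_1}}\sum_jc_ju_{\phi_{J_j}} .
\]
This strict inequality persists when the $c_j$ are normalized to have sum $1$
and then replaced by nearby rationals with sum $1$. Lemma~\ref{mix} provides the
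required map. \qed

\noindent{\bf Proof of the left-hand inequalities of Theorem~\ref{main}.}
The disks of center $\xi$ and radii $h/\alpha$ and $h$ give the left half of
\eqref{local}. For its optimality, take $D_0=U_{h/(\lambda\alpha)}$ and
$D_1=U_{\lambda h}$. By \eqref{sandwich} and Theorem~\ref{lower}, $B(\alpha)$
cannot be replaced by a number smaller than $B(\lambda^2\alpha)$, for any
$\lambda>1$.

For \eqref{global}, let $H=\alpha h<1-|a|$. We show that
\begin{equation}\label{goal}
\rho_\phi(h)\le\frac5{2(\alpha-1)}\,\nu_\phi(H).
\end{equation}
Let $r=1-H$. On the disk $\{|z|>r\}\cup\{\infty\}$, the function $u$ is
subharmonic and bounded by $\nu_\phi(H)$. Since $u(\xi)=0$ for $\xi\in\T$, the
Riesz decomposition gives
\[
\int_{|z|>r}g(r/\xi,r/z)\,dm_\phi(z)\le\nu_\phi(H).
\]
For $z\in W(\xi,h)$ we have $|z-\xi|^2\le2h^2$ and $|z|^2-r^2\ge2r(H-h)$. Also
$1-r^2\ge2rH$. Hence
\[
g(r/\xi,r/z)=\frac12\log\Big(1+\frac{(1-r^2)(|z|^2-r^2)}{r^2|z-\xi|^2}\Big)
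\ge\frac12\log\big(1+2\alpha(\alpha-1)\big).
\]
The last expression is concave for $\alpha\ge1$, and $\frac12\log5>\frac45$. So
for $\alpha\le2$,
\[
\rho_\phi(h)\le\frac5{4(\alpha-1)}\,\nu_\phi(H).
\]
For $\alpha>2$, the maximum principle gives $u(z)\le\nu_\phi(H)\log|z|/\log r$
on $r<|z|<1$. Thus $\nu_\phi(2h)\le(2/\alpha)\nu_\phi(H)$, and
$\rho_\phi(h)\le\frac54\nu_\phi(2h)\le\frac5{2\alpha}\nu_\phi(H)$. In both cases
\eqref{goal} follows. \qed

\noindent{\bf Optimality in \eqref{global}.} Let $h_n=1/n!$. For $n\ge2$, spread
the mass $2(h_n-h_{n+1})$ uniformly on the circle $|z|=1-h_n$. Bishop's theorem
gives a map $\phi$ with this pull-back measure. By \eqref{radial},
$\rho_\phi(h_n)=2h_n^2/\pi$, while for $\alpha\ge1$ and large $n$,
\[
\nu_\phi(\alpha h_n)\le2h_n\log\frac{1-h_n}{1-\alpha h_n}
+2h_{n+1}\log\frac1{1-h_n}=2h_n^2\,(\alpha-1+o(1)).
\]
So $\limsup_{h\to0}\rho_\phi(h)/\nu_\phi(\alpha h)$ is at least
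$1/(\pi(\alpha-1))$ for $\alpha>1$, and is infinite for $\alpha=1$. This
completes the proof of Theorem~\ref{main}.

\section{An equivalence without dilation}

Theorem~\ref{gauge} follows from an estimate at a fixed scale.

\begin{theorem}\label{fixed}
Let $0<h\le1/4$ and $2h<1-|\phi(0)|$, and let $\psi$ be a gauge on $(0,2h]$.
\begin{itemize}
\item[a)] If $\rho_\phi(t,\delta_\psi(t))\le\psi(t)$ for $0<t\le2h$, then
$\nu_\phi(h)\le51\,\psi(h)$.
\item[b)] If $\nu_\phi(t)\le\psi(t)$ for $0<t\le2h$, then
$\rho_\phi(h,\delta_\psi(h))\le28\,\psi(h)$.
\end{itemize}
\end{theorem}

Indeed, a positive multiple of $\psi$ is a gauge with the same $\delta_\psi$, so
Theorem~\ref{fixed} gives the inequalities between upper limits. Then
\eqref{chain} follows from
$\rho_\phi(h,\delta)\le\rho_\phi(h)\le(2h/\delta)\rho_\phi(h,\delta)$, valid for
$\delta\le h$.

To prove a), we join a point to the exterior of $\D$ by a channel of width
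comparable to $\delta_\psi(h)$. This produces a weight that grows exponentially
along the channel, but only half as fast as $\psi$ decays.

\begin{lemma}\label{channel}
Let $0<\delta\le h$ and $H=h+\delta$. If $H\le1/2$ and $H<1-|\phi(0)|$, then
\begin{align}
\nu_\phi(h)&\le\frac1{\delta\sinh(1/2)}\int_0^H
\cosh\Big(\frac{H-t}{2\delta}\Big)\,\rho_\phi(t,2\pi\delta)\,dt,\label{ch1}\\
\rho_\phi(h,\delta)&\le\frac{32}{\pi\delta}\int_0^H\nu_\phi(t)\,dt.\label{ch2}
\end{align}
\end{lemma}

\noindent{\bf Proof.} 1) By rotation, it suffices to estimate $u(w)$ for
$w\in[1-h,1)$. The function
\[
f(z)=\sinh\frac{z-1+H}{2\delta}
\]
maps the half-strip $\Sigma=\{\Re z>1-H,\ |\Im z|<\pi\delta\}$ conformally onto
the right half-plane. There $v=u\circ f^{-1}$ is bounded and subharmonic, and it
vanishes outside a bounded set. Let $\tau$ be its Riesz measure and $p\ge0$ its
least harmonic majorant. For large real $X$ we have $v(X)=0$, so the Riesz
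decomposition gives
\[
Xp(X)=\int X\log\Big|\frac{X+\bar s}{X-s}\Big|\,d\tau(s)
\xrightarrow[X\to\infty]{}2\int\Re s\,d\tau(s).
\]
By the Herglotz representation, $Xp(X)$ is non-decreasing on $(0,\infty)$. Since
$v\le p$, it follows that
\[
f(w)\,u(w)\le2\int_\Sigma\Re f\,dm_\phi .
\]
Now $f(w)\ge\sinh(1/2)$, and on $\Sigma\cap\overline\D$,
\[
\Re f(z)\le f(\Re z)
=\frac1{2\delta}\int_{1-\Re z}^H\cosh\Big(\frac{H-t}{2\delta}\Big)\,dt .
\]
If $z\in\Sigma\cap\overline\D$ and $1-\Re z\le t$, then $|z|\ge1-t$ and
$|\arg z|\le|\Im z|/\Re z\le2\pi\delta$. Fubini's theorem yields \eqref{ch1}.
\smallskip

2) Let $\chi$ be a non-increasing $C^{1,1}$ function equal to $1$ on
$(-\infty,0]$ and to $0$ on $[1,\infty)$, with $|\chi''|\le4$. Write
$z=\e^{-y+i\theta}$ and $1-h=\e^{-y_0}$. On $V=\{\Re z>0\}\setminus\{a\}$, put
\[
T(z)=\chi\Big(\frac{|\theta|}\delta-1\Big)\,\chi\Big(\frac{y-y_0}\delta\Big).
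\]
Then $T\ge0$, $T=1$ on $W(1,h,\delta)$, and
$T_{yy}+T_{\theta\theta}\le8/\delta^2$. The support of $T$ lies in
$\{|\theta|\le2\delta,\ y\le y_0+\delta\}$, and $\e^{-y_0-\delta}\ge1-H$. By
Lemmas~\ref{pot} and~\ref{green},
\[
m_\phi[W(1,h,\delta)]\le\frac1{2\pi}\cdot\frac8{\delta^2}\cdot4\delta
\int_0^{y_0+\delta}\nu_\phi(1-\e^{-y})\,dy .
\]
With $t=1-\e^{-y}$ one has $dy\le2\,dt$, and \eqref{ch2} follows by rotation.
\qed

\noindent{\bf Proof of Theorem~\ref{fixed}.} Take $\delta=\delta_\psi(h)$ and
$H=h+\delta\le2h$. Since $\log\psi$ lies below its tangent at $h$,
\begin{equation}\label{tangent}
\psi(t)\le\e\,\psi(h)\,\e^{-(H-t)/\delta},\qquad0<t\le H.
\end{equation}
So $\int_0^H\psi(t)\,dt\le\e\,\delta\,\psi(h)$, and b) follows from
\eqref{ch2}, because $32\,\e/\pi<28$.

For a), cover $W(\xi,t,2\pi\delta)$ by at most $1+2\pi\delta/\delta_\psi(t)$
windows of the form $W(\xi',t,\delta_\psi(t))$. This gives
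\[
\rho_\phi(t,2\pi\delta)\le\psi(t)+2\pi\delta\,\psi'(t).
\]
By \eqref{tangent},
\[
\frac1\delta\int_0^H\cosh\Big(\frac{H-t}{2\delta}\Big)\psi(t)\,dt
\le\e\,\psi(h)\int_0^\infty\e^{-s}\cosh\frac s2\,ds=\frac{4\e}3\,\psi(h).
\]
Integrating by parts and using \eqref{tangent} again,
\begin{align*}
\int_0^H\cosh\Big(\frac{H-t}{2\delta}\Big)\psi'(t)\,dt
&\le\psi(H)+\frac1{2\delta}\int_0^H\sinh\Big(\frac{H-t}{2\delta}\Big)\psi(t)\,dt\\
&\le\e\,\psi(h)\Big(1+\frac12\cdot\frac23\Big)=\frac{4\e}3\,\psi(h).
\end{align*}
Thus \eqref{ch1} gives
$\nu_\phi(h)\le\dfrac{4\e\,(1+2\pi)}{3\sinh(1/2)}\,\psi(h)<51\,\psi(h)$. \qed

\noindent{\bf Examples.} a) Let $\psi$ be a convex gauge with $\psi'(0+)=0$, for
instance $\e^{-1/t}$. Bishop's theorem gives a map $\phi$ with $m_\phi$
rotation-invariant and $m_\phi(|z|\ge1-t)=\psi'(t)$ for small $t$. By
\eqref{radial}, for small $h$,
\[
\nu_\phi(h)=\int_0^h\frac{\psi'(t)}{1-t}\,dt\sim\psi(h),\qquad
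\rho_\phi(h)=\frac1\pi\,h\psi'(h).
\]
So the second implication in \eqref{chain} is optimal for all these gauges.
\smallskip

b) Let $\phi$ map $\D$ conformally onto the cusp
$\{z=1-1/s\,;\ \Re s>1,\ |\Im s|<\pi/2\}$. As $\Re s\to\infty$, one has
$1/(1-|z|)=\Re s+O(1)$ and $\arg z=O((\Re s)^{-2})$. The Green function of the
half-strip is $O(\e^{-\Re s})$ at infinity, and has exactly this order on the
real axis. The part $\{\Re s\ge x\}$ of its boundary has harmonic measure of
order $\e^{-x}$. Hence $\nu_\phi(h)\approx\rho_\phi(h)\approx\e^{-1/h}$, and the
first implication in \eqref{chain} is optimal for this gauge.

\section{Some consequences}

Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza proved in
\cite[Theorem~4.19]{Mem} that shrinking a window by a factor $\eps$ multiplies
its $m_\phi$-measure by at most $C\eps$, with $C$ universal. Inequality
\eqref{ring} gives the best value of $C$.

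\begin{theorem}\label{homog}
For every analytic map $\phi\colon\D\to\D$, every $\xi\in\T$,
$0<h\le|\xi-\phi(0)|$ and $0<\eps<1$,
\[
m_\phi[S(\xi,\eps h)]\le4\,\eps\,m_\phi[S(\xi,h)].
\]
The constant $4$ is best possible.
\end{theorem}

\noindent{\bf Proof.} Let $D_0,D_1$ be the disks of center $\xi$ and radii
$\eps h$ and $h$. Map the rectangle $R$ of Section~4 conformally onto the upper
half-plane, so that the side $x=\ell$ goes to $[-1,1]$ and the side $x=0$ to
$\{|X|\ge1/k\}$, where $0<k<1$. Then $b\ell=\pi\mathrm K'(k)/(2\mathrm K(k))$,
where $\mathrm K,\mathrm K'$ are the complete elliptic integrals. This function
of $k$ is smaller than $\log(4/k)$, and the difference tends to $0$ as $k\to0$
\cite[II.2]{LV}. In particular $k<4\e^{-b\ell}$.

In the half-plane, the inner normal derivative of $T$ at $X\in(-1,1)$ is
\[
\frac2\pi\Big[\frac{(1+\gamma)k}{1-k^2X^2}-\frac\gamma{1-X^2}\Big].
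\]
For $\gamma=k/(1-k)$ it is non-positive, so $q\le0$. Then \eqref{ring} gives
$m_\phi(\overline{D_0})\le k\,m_\phi(D_1)$. Let $b\ell\to\log(1/\eps)$ to obtain
the inequality.

For optimality, use the maps $\phi_J$ onto the domains \eqref{slit}, with
$D_0'=U_{\eps h/\lambda}$, $D_1'=U_{\lambda h}$ and $h$ small. Map $Q$ onto the
upper half-plane in the same way, with $\Gamma$ going to $[-1,1]$. Now
$\pi\mathrm K'(k)/(2\mathrm K(k))=\log(\lambda^2/\eps)$. In these coordinates,
$u_{\phi_J}$ is the Poisson integral of a function $\beta\ge0$ carried by $J$.
Taking its normal derivative, we see that the restriction of $m_{\phi_J}$ to
$D_1'$ has density proportional to $\int\beta(t)(X-t)^{-2}\,dt$ on $\{|X|>1\}$.
As $J$ shrinks to the point $0$,
\[
\frac{m_{\phi_J}[S(1,\eps h)]}{m_{\phi_J}[S(1,h)]}\ge
\frac{m_{\phi_J}(\overline{D_0'})}{m_{\phi_J}(D_1')}\longrightarrow
\frac{\int_{|X|>1/k}X^{-2}\,dX}{\int_{|X|>1}X^{-2}\,dX}=k .
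\]
Finally, $k\sim4\eps/\lambda^2$ as $\eps\to0$, and $\lambda>1$ is arbitrary.
\qed

The proofs also cover weights and several variables. Let $\mathcal B$ be the
open unit ball of a norm on $\C^d$. Let $\sigma$ be a Borel probability measure
on $\overline{\mathcal B}$, invariant under multiplication by unimodular
scalars. For a holomorphic map $\phi\colon\mathcal B\to\D$, put
$\phi_\zeta(z)=\phi(z\zeta)$ for $z\in\D$, and
\[
N_{\phi,\sigma}=\int N_{\phi_\zeta}\,d\sigma(\zeta),\qquad
\sigma_\phi=\int m_{\phi_\zeta}\,d\sigma(\zeta).
\]
Thus $\sigma_\phi$ is the image of $\sigma$ under
$\zeta\mapsto\lim_{r\uparrow1}\phi(r\zeta)$.

\begin{theorem}
The inequalities of Theorems~\ref{main}, \ref{gauge}, \ref{upper}, \ref{lower},
\ref{fixed} and~\ref{homog} hold, with the same constants, when $N_\phi$ and
$m_\phi$ are replaced by $N_{\phi,\sigma}$ and $\sigma_\phi$.
\end{theorem}

\noindent{\bf Proof.} All the slices $\phi_\zeta$ take the value $a=\phi(0)$ at
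$0$. By Fubini's theorem,
\[
\int u_{\phi_\zeta}(w)\,d\sigma(\zeta)
=\int\log|w-z|\,d\sigma_\phi(z)-\log|w-a|,
\]
and this function satisfies Lemma~\ref{pot} with $N_{\phi,\sigma}$ and
$\sigma_\phi$. The inequalities were derived from that lemma alone. \qed

For $d=1$, one has
$N_{\phi,\sigma}(w)=\sum_{\phi(z)=w}\int\log^+|\zeta/z|\,d\sigma(\zeta)$, the
counting function of the Bergman space with radial weight $\sigma$. An
equivalence up to constants and dilations was proved for area measure in
\cite{Berg}. Here the weight is arbitrary, and the constants depend neither on
the weight nor on the dimension.

\begin{thebibliography}{99}\small

\bibitem{Bis} C. J. Bishop, Orthogonal functions in $H^\infty$,
\emph{Pacific J. Math.} 220 (2005), 1--31.

\bibitem{BS} S. Bu and W. Schachermayer, Approximation of Jensen measures by
image measures under holomorphic functions and applications,
\emph{Trans. Amer. Math. Soc.} 331 (1992), 585--608.

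\bibitem{EK} O. El-Fallah and K. Kellay, Nevanlinna counting function and
pull-back measure, \emph{Proc. Amer. Math. Soc.} 144 (2016), 2559--2564.

\bibitem{GLZ} Y.-X. Gao, Y. Liang and Z.-H. Zhou, Nevanlinna counting functions
and pull-back measures on maximal ideal space of $H^\infty$, arXiv:2204.11226.

\bibitem{Mem} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza,
Composition operators on Hardy-Orlicz spaces,
\emph{Mem. Amer. Math. Soc.} 207 (2010), no.~974.

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza,
Nevanlinna counting function and Carleson function of analytic maps,
\emph{Math. Ann.} 351 (2011), 305--326; arXiv:0904.2496.

\bibitem{Berg} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr\'{\i}guez-Piazza,
Compact composition operators on Bergman-Orlicz spaces,
\emph{Trans. Amer. Math. Soc.} 365 (2013), 3943--3970.

\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal mappings in the
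plane}, 2nd ed., Springer, 1973.

\bibitem{Mac} B. D. MacCluer, Compact composition operators on $H^p(B_N)$,
\emph{Michigan Math. J.} 32 (1985), 237--248.

\bibitem{Pol} E. A. Poletsky, Plurisubharmonic functions as solutions of
variational problems, \emph{Proc. Sympos. Pure Math.} 52, Part 1 (1991),
163--171.

\bibitem{Ran} T. Ransford, \emph{Potential theory in the complex plane},
Cambridge University Press, 1995.

\bibitem{Rud} W. Rudin, A generalization of a theorem of Frostman,
\emph{Math. Scand.} 21 (1967), 136--143.

\bibitem{Sha} J. H. Shapiro, The essential norm of a composition operator,
\emph{Ann. of Math.} 125 (1987), 375--404.

\bibitem{Sta} C. S. Stanton, Counting functions and majorization for Jensen
measures, \emph{Pacific J. Math.} 125 (1986), 459--468.

\bibitem{Sun} C. Sundberg, Measures induced by analytic functions and a problem
of Walter Rudin, \emph{J. Amer. Math. Soc.} 16 (2003), 69--90.

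\end{thebibliography}
\end{document}
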